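# A short duality proof of the Clausius–Mossotti formula with sharp error

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Duerinckx–Gloria theorem on the effective conductivity of dilute random media. It covers all dimensions, overlapping inclusions, non-symmetric coefficients and random conductivity in the inclusions. We cut off each single-inclusion solution before it reaches the nearest neighbour. The residual of the resulting test field is controlled by one explicit weight $w$, and by duality the error in the formula is $O(\mathbb E[w^2])$.

## 1. The theorem

### Setting

Let $d\ge1$. Write $B_r(x)$ for open balls, $B=B_1(0)$ and $Q=[0,1)^d$. Let $\mathcal P$ be a stationary ergodic point process in $\mathbb R^d$, and set
$$\mathcal B=\bigcup_{x\in\mathcal P}B_1(x),\qquad \varphi=\mathbb P[0\in\mathcal B].$$
Let $A_1$ be a constant matrix and $A_2$ a stationary ergodic matrix field independent of $\mathcal P$. We assume $\xi\cdot A_i\xi\ge\kappa|\xi|^2$ and $|A_i\xi|\le\kappa^{-1}|\xi|$ for some $\kappa>0$, but no symmetry. Put
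$$D=A_2-A_1,\qquad A=A_1+\mathbf 1_{\mathcal B}D .$$
Constants in $\lesssim$ depend only on $d$ and $\kappa$. Throughout, $e$ is a unit vector. Stationary fields inside an expectation are evaluated at the origin.

**Effective conductivity.** Let $\mathcal G$ be the Hilbert space of stationary, square-integrable, mean-zero vector fields whose realizations are gradients of $H^1_{\rm loc}$ functions. We use the standard construction of the corrector [3, Ch. 7]. Its gradient $\Phi=\nabla\phi_e$ is the unique element of $\mathcal G$, given by the Lax–Milgram lemma, such that
$$\mathbb E[G\cdot A(e+\Phi)]=0\qquad\text{for all }G\in\mathcal G. \tag{1}$$
Then $\bar Ae=\mathbb E[A(e+\Phi)]$.

**Single inclusion.** For $x\in\mathbb R^d$, let $\psi_x\in\dot H^1(\mathbb R^d)$ solve $\nabla\cdot(A_1+\mathbf 1_{B_1(x)}D)(e+\nabla\psi_x)=0$. Equivalently,
$$\nabla\cdot(A_1\nabla\psi_x+p_x)=0,\qquad p_x:=\mathbf 1_{B_1(x)}D(e+\nabla\psi_x). \tag{2}$$
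The first-order coefficient is defined by $\widehat A_2e=|B|^{-1}\,\mathbb E\int p_0$.

**Second-order intensity.** Let $\ell$ be the (deterministic) infimum of $|x-x'|_\infty$ over distinct points of $\mathcal P$. If $\ell>0$, set
$$\lambda_2=\ell^{-2d}\sup_{Q',Q''}\mathbb E\,\#\{(x,x')\in\mathcal P^2:\ x\ne x',\ x\in Q',\ x'\in Q''\},$$
where $Q',Q''$ range over the translates of $\ell Q$. If $\ell=0$, let $\lambda_2$ be the $L^\infty$ norm of the two-point density. We assume $0<\lambda_2<\infty$, since otherwise the process is empty or there is nothing to prove.

> **Theorem.** Under these assumptions,
> $$\big|\bar A-(A_1+\varphi\widehat A_2)\big|\lesssim\lambda_2\log\Big(2+\frac{\varphi}{\lambda_2}\Big). \tag{3}$$
> In particular, the error is $\lesssim\lambda_2|\log\lambda_2|$ for $\lambda_2\le\frac12$. If $A_1=\alpha\,\mathrm{Id}$ and $A_2=\beta\,\mathrm{Id}$, then
> $$\widehat A_2=\frac{\alpha d(\beta-\alpha)}{\beta+\alpha(d-1)}\,\mathrm{Id}.$$

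This contains Theorems 2.1 and 2.2 of [1]. Section 4 discusses two conventions implicit in those statements.

### Previous results and what is new

The formula goes back to Mossotti, Clausius and Maxwell. Rigorous versions under additional assumptions are due to Berdichevskiĭ, Almog, Mourrat, Duerinckx–Gloria, Pertinand and Gérard-Varet; see the survey in [1]. The general theorem with its sharp error is due to Duerinckx and Gloria [1], who adapted their work [2] on Einstein's formula. Theirs is the simplest proof of the full theorem that I know, although I could not search the recent literature.

The contribution here is the proof. It removes all of the following ingredients of [1]:

- the Voronoi tessellation, its merging along clusters, and the associated averaging lemma;
- the two families of auxiliary Dirichlet problems on random cells;
- the comparison between Dirichlet and whole-space solutions;
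- the mean-value inequality for the operator with an inclusion;
- the separate computation needed for non-symmetric coefficients.

They are replaced by one product-rule computation, (11), and one duality identity, (13). The point is that the corrector never has to be estimated inside the isolated inclusions. Duality moves the error to distant shells, where the plain energy estimate is already sharp enough.

The use of nearest-neighbour distances and the counting argument of Step 4 come from [1, 2], and the latter is reproved here. Trial fields in disjoint nearest-neighbour balls go back at least to Keller, Rubenfeld and Molyneux [4]. Localized test functions and testing with the transposed problem are classical in homogenization [5]. Identity (13) is an instance of the dual-weighted residual principle of numerical analysis [6].

## 2. Two standard facts

**Campbell's formula.** Let $(g_x)_{x\in\mathcal P}$ be random functions that are covariant, meaning that translating $(\mathcal P,A_2)$ and $x$ by the same vector translates $g_x$. If $g_x\ge0$, or if $\mathbb E\sum_x|g_x(0)|<\infty$, then
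$$\mathbb E\sum_{x\in\mathcal P}g_x(0)=\mathbb E\sum_{x\in\mathcal P\cap Q}\int_{\mathbb R^d}g_x. \tag{4}$$
Indeed, by stationarity the left side equals $\sum_{k\in\mathbb Z^d}\mathbb E\sum_{x\in\mathcal P\cap(Q+k)}\int_Qg_x$. Translating the $k$-th term by $-k$ gives the right side.

**Decay of a dipole.** The energy estimate gives $\|\nabla\psi_x\|_{L^2}\lesssim1$. Hence $\|p_x\|_{L^1}\lesssim1$ and $|\widehat A_2|\lesssim1$.

Let $\Gamma$ be the fundamental solution of $-\nabla\cdot A_1\nabla$. This operator depends only on the symmetric part of $A_1$, so $\Gamma$ is a Newtonian kernel after a linear change of variables. Thus $|\nabla\Gamma(y)|\lesssim|y|^{1-d}$ and $|\nabla^2\Gamma(y)|\lesssim|y|^{-d}$ for $y\neq0$. By (2), we may fix the additive constant in $\psi_x$ so that $\psi_x(y)=\int\nabla\Gamma(y-z)\cdot p_x(z)\,dz$. Then $\psi_x$ is covariant, and
$$|\psi_x(y)|\lesssim|y-x|^{1-d},\qquad|\nabla\psi_x(y)|\lesssim|y-x|^{-d}\qquad\text{for }|y-x|\ge2. \tag{5}$$
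If $d=1$, the same formula shows that $\nabla\psi_x=0$ outside $B_1(x)$.

## 3. Proof of the theorem

### Step 1. A test field and a weight

For $x\in\mathcal P$, let $r_x=\frac14\operatorname{dist}(x,\mathcal P\setminus\{x\})$. This is finite, since a stationary process is almost surely empty or infinite. Define the set of isolated points and the union of the remaining inclusions by
$$I=\{x\in\mathcal P:r_x\ge2\},\qquad N=\bigcup_{x\in\mathcal P\setminus I}B_1(x).$$
The balls $B_{2r_x}(x)$, $x\in I$, are disjoint, and each meets no inclusion other than its own. Their radii are at least $4$, so only finitely many meet any bounded set. By (4),
$$|B|\,\mathbb E\,\#(I\cap Q)=\varphi-\mathbb P[0\in N]. \tag{6}$$

Fix $\chi\in C_c^\infty(B_2(0))$ with $\chi=1$ on $B$. For $x\in I$, let
$$\chi_x=\chi\Big(\frac{\cdot-x}{r_x}\Big),\qquad u_x=\chi_x\psi_x,\qquad S_x=\{y:r_x<|y-x|<2r_x\}.$$
Define the stationary fields
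$$U=\sum_{x\in I}\nabla u_x,\qquad w=\mathbf 1_N+\sum_{x\in I}r_x^{-d}\,\mathbf 1_{S_x}.$$
We have $U=0$ on $N$, and $|U|\lesssim r_x^{-d}$ on $S_x$ by (5). Therefore
$$w|U|\lesssim w^2. \tag{7}$$
Moreover, $\int|\nabla u_x|^2\lesssim1$ and $\int\nabla u_x=0$. So (4) and (6) give $\mathbb E|U|^2\lesssim1$ and $\mathbb E U=0$. Hence $U\in\mathcal G$.

### Step 2. The flux of the test field

We claim that $J=A(e+U)$ has nearly the desired mean and is nearly divergence-free:
$$\big|\mathbb EJ-(A_1+\varphi\widehat A_2)e\big|\lesssim\mathbb E[w^2], \tag{8}$$
$$|\mathbb E[G\cdot J]|\lesssim\mathbb E[w|G|]\qquad\text{for all }G\in\mathcal G. \tag{9}$$
Since $U=0$ on $N$ and $U=\nabla\psi_x$ on $B_1(x)$ for $x\in I$, we have
$$J=A_1e+\mathbf 1_NDe+\sum_{x\in I}j_x,\qquad j_x:=A_1\nabla u_x+p_x. \tag{10}$$
The bound $\sum_x|j_x|\lesssim1+|U|$ justifies the uses of (4) below.

*Proof of (8).* We have $\int j_x=\int p_x$. Conditionally on $\mathcal P$, this has mean $|B|\widehat A_2e$, because $A_2$ is stationary and independent of $\mathcal P$. By (4) and (6),
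$$\mathbb EJ=A_1e+\mathbb E[\mathbf 1_NDe]+\big(\varphi-\mathbb P[0\in N]\big)\widehat A_2e .$$
Since $\mathbb P[0\in N]\le\mathbb E[w^2]$, this gives (8).

*Proof of (9).* Fix $x\in I$ and write $G=\nabla v$ with $\int_{S_x}v=0$. Testing (2) with $\chi_xv$ gives $\int\nabla(\chi_xv)\cdot(A_1\nabla\psi_x+p_x)=0$. Subtract this from $\int\nabla v\cdot j_x$. Since $\chi_x=1$ on $B_1(x)$, only the terms containing $\nabla\chi_x$ remain:
$$\int G\cdot j_x=\int_{S_x}\big(\psi_x\,\nabla v\cdot A_1\nabla\chi_x-v\,\nabla\chi_x\cdot A_1\nabla\psi_x\big). \tag{11}$$
By (5) and the Poincaré inequality $\int_{S_x}|v|\lesssim r_x\int_{S_x}|\nabla v|$,
$$\Big|\int G\cdot j_x\Big|\lesssim r_x^{-d}\int_{S_x}|G|.$$
(If $d=1$, the shell is disconnected, but the second term in (11) vanishes and Poincaré's inequality is not needed.) Now use (10), $\mathbb EG=0$, and (4) in both directions:
$$|\mathbb E[G\cdot J]|\lesssim\mathbb E[\mathbf 1_N|G|]+\mathbb E\sum_{x\in I\cap Q}r_x^{-d}\int_{S_x}|G|=\mathbb E[w|G|].$$

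### Step 3. Duality

Take $G=U-\Phi\in\mathcal G$. Ellipticity, (1) and (9) give
$$\kappa\,\mathbb E|G|^2\le\mathbb E[G\cdot AG]=\mathbb E[G\cdot J]\lesssim\mathbb E[w|G|].$$
By Cauchy–Schwarz, $\mathbb E|G|^2\lesssim\mathbb E[w^2]$. Together with (7), this yields
$$\mathbb E[w|\Phi|]\le\mathbb E[w|U|]+\mathbb E[w|G|]\lesssim\mathbb E[w^2]. \tag{12}$$

Let $\Phi^*\in\mathcal G$ be the corrector gradient of $A^T$ in a unit direction $e'$. The transposed medium satisfies the same hypotheses and has the same weight $w$, so (12) also holds for $\Phi^*$. Testing the equation for $\Phi$ with $\Phi^*$, and then the equation for $\Phi^*$ with $U-\Phi$, we get
$$e'\cdot\bar Ae=\mathbb E[(e'+\Phi^*)\cdot A(e+\Phi)]=\mathbb E[(e'+\Phi^*)\cdot J]. \tag{13}$$
Hence, by (9) and (12),
$$|e'\cdot(\bar Ae-\mathbb EJ)|=|\mathbb E[\Phi^*\cdot J]|\lesssim\mathbb E[w|\Phi^*|]\lesssim\mathbb E[w^2].$$
Combining this with (8), we obtain
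$$\big|\bar A-(A_1+\varphi\widehat A_2)\big|\lesssim\mathbb E[w^2]. \tag{14}$$

### Step 4. The size of the weight

For every $r>0$,
$$n(r):=\mathbb E\,\#\{x\in\mathcal P\cap Q:r_x\le r\}\lesssim\lambda_2r^d. \tag{15}$$
Indeed, each point counted has a neighbour within distance $4r$. There are three cases.

- If $\ell=0$, integrating the two-point density gives $n(r)\le\lambda_2|B|(4r)^d$.
- If $\ell>4r$, then $n(r)=0$.
- If $0<\ell\le4r$, count in $\ell Q$ instead of $Q$, and cover the $4r$-neighbourhood of $\ell Q$ by $O((r/\ell)^d)$ cubes of side $\ell$. Stationarity and the definition of $\lambda_2$ give $\ell^dn(r)\lesssim(r/\ell)^d\ell^{2d}\lambda_2$.

The terms of $w$ have disjoint supports. So (4) and the layer-cake formula give
$$\mathbb E[w^2]\lesssim n(2)+\mathbb E\sum_{x\in I\cap Q}r_x^{-d}
=n(2)+\int_0^1\mathbb E\,\#\{x\in I\cap Q:r_x^{-d}>t\}\,dt .$$
By (6) and (15), the integrand is $\lesssim\min(\varphi,\lambda_2/t)\le2\varphi\lambda_2/(\lambda_2+\varphi t)$. Therefore
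$$\mathbb E[w^2]\lesssim\lambda_2+\lambda_2\log(1+\varphi/\lambda_2).$$
With (14), this proves (3). If $\lambda_2\le\frac12$, then $2+\varphi/\lambda_2\le\lambda_2^{-2}$, which gives the bound $\lambda_2|\log\lambda_2|$.

### The isotropic coefficient

Let $A_1=\alpha\,\mathrm{Id}$ and $A_2=\beta\,\mathrm{Id}$. The function $K(e\cdot y)\min(1,|y|^{-d})$ is continuous, has finite energy, and is harmonic off $\partial B$. It solves the single-inclusion problem when the normal fluxes match, that is, when $\beta(1+K)=\alpha(1-(d-1)K)$. This gives $K=\frac{\alpha-\beta}{\beta+\alpha(d-1)}$, and so
$$\widehat A_2e=(\beta-\alpha)(1+K)e=\frac{\alpha d(\beta-\alpha)}{\beta+\alpha(d-1)}\,e.\qquad\blacksquare$$

## 4. Two remarks on the statement

**The range of $\lambda_2$.** In [1] the error is written as $\lambda_2|\log\lambda_2|$, with the dilute regime understood. Since $\varphi\le1$, estimate (3) implies that bound whenever $\lambda_2$ stays away from $1$. This restriction is necessary. For a unit Poisson process on the line and $\alpha\ne\beta$, we have $\lambda_2|\log\lambda_2|=0$. However, with $s=1-\alpha/\beta$, the harmonic mean $\bar A=\alpha/(1-\varphi s)$ differs from $\alpha(1+\varphi s)$.

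Also, $\varphi\le\lambda|B|$, where $\lambda$ is the intensity of $\mathcal P$. So (3) implies the finer bound $\lambda_2\log(2+\lambda/\lambda_2)$ that appears within the proof in [1].

**Joint ergodicity.** Two independent ergodic objects need not be jointly ergodic. If $(\mathcal P,A_2)$ is not, the corrector is normalized by requiring the elements of $\mathcal G$ to have mean zero on every translation-invariant event $F$. The field $U$ satisfies this condition, by (4) applied to $\mathbf 1_F\nabla u_x$. The proof therefore applies unchanged.
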